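\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\title[Look-ahead kernels and global regularity]{A sharp condition on the look-ahead kernel for global regularity in nonlocal traffic flow models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\pa{\partial}
\def\rhob{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\rhoM{\rho_M}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\GG{\mathcal{G}}
\def\II{\mathcal{I}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider traffic flow models with an Arrhenius slowdown factor and a general nonincreasing look-ahead kernel $K$. We ask for which kernels a nonzero solution of finite mass can stay smooth for all time. The answer is governed by the integral $\int_1^\infty\big(R\int_0^RK\big)^{-1}dR$. If it diverges, every such solution blows up in finite time. This covers all finite look-ahead distances and disproves a conjecture of Hamori and Tan. If it converges, and $K$ is log-convex and obeys a derivative bound, we construct global smooth solutions. We also extend the subcritical condition of Hamori and Tan from the constant kernel to convex kernels.
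\end{abstract}

\maketitle

\section{Introduction}

Macroscopic models describe traffic through a density $\rho=\rho(t,x)$ that solves a conservation law
\[
\pa_t\rho+\pa_x\big(f(\rho)\big)=0,\qquad f(\rho)=\rho\,U(\rho).
\]
The choice $U(\rho)=1-\rho$ gives the Lighthill--Whitham--Richards (LWR) model \cite{LW,Ri}, and $U(\rho)=(1-\rho)^J$ with $J>0$ gives the fluxes of Pipes \cite{Pi}. We allow any velocity function with
\begin{equation}\label{eq:U}
U\in C([0,1])\cap C^\infty([0,1)),\quad U(0)=1,\quad U(1)=0,\quad U'<0\ \text{ on }[0,1).
\end{equation}
In these local models, smooth solutions generically develop shocks, which represent traffic jams.

Sopasakis and Katsoulakis \cite{SK} introduced a slowdown factor that accounts for the traffic ahead of each driver. It leads to the equation
\begin{equation}\label{eq:main}
\pa_t\rho+\pa_x\big(f(\rho)e^{-\rhob}\big)=0,\qquad \rhob(t,x)=\int_0^\infty K(y)\rho(t,x+y)\,dy .
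\end{equation}
We assume throughout that
\begin{equation}\label{eq:K}
K:(0,\infty)\to[0,1]\ \text{ is nonincreasing},\qquad K(0+)=1.
\end{equation}
Any other positive value of $K(0+)$ reduces to this one by rescaling $t$ and $x$. The standard examples are the kernels of \cite{SK} and of Kurganov and Polizzi \cite{KP},
\begin{equation}\label{eq:finite}
K(y)=1_{[0,L]}(y)\qquad\text{and}\qquad K(y)=(1-y/L)_+ .
\end{equation}

For these kernels, shock formation was proved for several classes of data by Li and Li \cite{LiLi}, and for data with a large slope by Lee and Liu \cite{LeeLiu}. The slope conditions were recently improved by Chen, Luo and Yin \cite{CLY}. For the linear kernel of unit mass and the LWR flux, for instance, they show that $\sup\rho_0'>1/L$ suffices. These criteria leave open what happens to general data with small slopes.

In the other direction, Lee and Tan \cite{LeeTan} found a sharp critical threshold for the LWR flux and the kernel $K\equiv1$. Subcritical data of finite mass produce global smooth solutions, and all other data blow up. Hamori and Tan \cite{HT} extended this to concave and concave-convex fluxes, and they treated a second-order model in \cite{HT2}. These global results all use the identity $\pa_x\rhob=-\rho$, which holds only for $K\equiv1$. In \cite[Section 1]{HT} it is conjectured that nontrivial subcritical data exist for general look-ahead kernels with a jump at the origin, and in particular for \eqref{eq:finite}.

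This raises the question \emph{for which kernels \eqref{eq:main} has a nonzero global smooth solution of finite mass}. We show that the answer depends on the tail of $K$, through the quantity
\begin{equation}\label{eq:I}
\II(K)=\int_1^\infty\frac{dR}{R\,A(R)},\qquad A(R)=\int_0^RK(y)\,dy .
\end{equation}
Our first result needs no regularity of the kernel and no concavity of the flux.

\begin{theorem}\label{thm:blowup}
Assume \eqref{eq:U}, \eqref{eq:K} and $\II(K)=\infty$. Let $\rho_0\in L^1_+\cap H^s(\R)$ with $s>3/2$, $\rho_0\le\rhoM<1$ and $\rho_0\not\equiv0$. Then the solution of \eqref{eq:main} blows up in finite time. More precisely, its maximal existence time $T_*$ is finite, and
\[
\int_0^{T_*}\|\pa_x\rho(t,\cdot)\|_{L^\infty}\,dt=\infty .
\]
\end{theorem}

\begin{remark}
Every integrable kernel has $\II(K)=\infty$. Hence the conjecture of \cite{HT} is false for both kernels in \eqref{eq:finite}: the only subcritical datum of finite mass is zero. For the LWR flux, the proof also allows $\rhoM=1$. So for nonzero data of finite mass, blowup occurs without the slope conditions of \cite{LeeLiu,CLY}.
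\end{remark}

The second result shows that the condition $\II(K)=\infty$ is sharp. We prove it for positive kernels with
\begin{equation}\label{eq:Kreg}
K\in C^2([0,\infty)),\qquad (K')^2\le KK'',\qquad yK''(y)\le C_0|K'(y)|
\end{equation}
for some constant $C_0$. The middle condition says that $K$ is log-convex.

\begin{theorem}\label{thm:global}
Assume \eqref{eq:U}, \eqref{eq:K}, \eqref{eq:Kreg} and $\II(K)<\infty$. For every sufficiently small $m>0$ there is a nonempty class of positive data $\rho_0\in L^1\cap H^3(\R)$ of mass $m$, described in Section \ref{sec:data}, for which the solution of \eqref{eq:main} is global. It satisfies
\[
\rho\in C\big([0,\infty);L^1_+\cap H^3(\R)\big),\qquad |\pa_x\rho|\le C\rho\quad\text{on }[0,\infty)\times\R .
\]
\end{theorem}

\begin{corollary}
Assume \eqref{eq:U}, \eqref{eq:K} and \eqref{eq:Kreg}. Then \eqref{eq:main} has a nonzero global smooth solution of finite mass if and only if $\II(K)<\infty$.
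\end{corollary}

\begin{remark}
For $K(y)=(1+y)^{-\kappa}$ with $\kappa\ge0$, such solutions exist exactly when $\kappa<1$. The case $\kappa=0$ is the kernel of \cite{LeeTan,HT}. For $K(y)=c\,(y+y_0)^{-1}\log^\kappa(y+y_0)$ with $y_0$ large, they exist exactly when $\kappa>0$. In particular, $K\notin L^1$ is not sufficient.
\end{remark}

If $K$ does not decay to zero, there is a simpler criterion, and it allows large data.

\begin{theorem}\label{thm:convex}
Assume \eqref{eq:U} and \eqref{eq:K}. Let $K\in C^2([0,\infty))$ be convex, and let $f''\le0$ on $[0,\rhoM]$, where $0<\rhoM<1$. If $\rho_0\in L^1_+\cap H^3(\R)$ satisfies $\rho_0\le\rhoM$ and
\begin{equation}\label{eq:sub}
\rho_0'(x)\le\frac{U(\rho_0(x))}{|U'(\rho_0(x))|}\Big(\rho_0(x)+\int_0^\infty K'(y)\rho_0(x+y)\,dy\Big),\qquad\forall~x\in\R,
\end{equation}
then the solution is global. If $\lim_{y\to\infty}K(y)>0$, there are such data with $\max\rho_0=\rhoM$.
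\end{theorem}

\begin{remark}
Condition \eqref{eq:sub} says that the initial velocity is nondecreasing in $x$. For $K\equiv1$ it reads $\rho_0'\le\sigma(\rho_0)$ with $\sigma=\rho^2f/(f-\rho f')$. Substitution shows that this function solves the initial value problem in \cite[Theorem 3.1]{HT}. So it is the sharp threshold of that paper, now in closed form for a general flux.
\end{remark}

Two questions are not settled here. We do not know whether \eqref{eq:Kreg} can be removed from Theorem \ref{thm:global}. Also, when $\II(K)<\infty$ and $K\not\equiv1$, our conditions on the data are sufficient, and we do not claim that they are necessary.

The integral \eqref{eq:I} arises as follows. By time $t$, a platoon spreads over a length $R(t)$ with $R^2/A(R)=t$, so its density is of order $1/R(t)$. Vehicles overtake a characteristic path at a rate of order $\rho^2$, and only a finite mass of vehicles is available. This forces $\int^\infty R(t)^{-2}dt<\infty$, which is the same as $\II(K)<\infty$. Conversely, in that case a tail of finite mass can feed the rear of the platoon fast enough to keep it smooth.

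The paper is organized as follows. Section \ref{sec:lwp} recalls the local theory and derives a comparison principle and a decay estimate. Section \ref{sec:blowup} proves Theorem \ref{thm:blowup}. Section \ref{sec:thresholds} computes the dynamics of the slope for convex kernels and proves Theorem \ref{thm:convex}. Section \ref{sec:gwp} proves Theorem \ref{thm:global}.

\section{Local wellposedness and a priori bounds}\label{sec:lwp}

We use the following known result. See \cite[Theorem 2.1]{HT}, and \cite[Theorem 2.1 and Section 3.1]{HT2} for general $U$ and for the maximum principle with nonincreasing kernels.

\begin{theorem}[Local wellposedness]\label{thm:lwp}
Assume \eqref{eq:U} and \eqref{eq:K}. Let $s>3/2$, and let $\rho_0\in L^1_+\cap H^s(\R)$ satisfy $\rho_0\le\rhoM<1$. Then \eqref{eq:main} has a solution $\rho\in C([0,T_*);L^1_+\cap H^s(\R))$ on a maximal time interval. It satisfies $0\le\rho\le\rhoM$, and its mass $m$ is conserved. If $T_*<\infty$, then $\int_0^{T_*}\|\pa_x\rho\|_{L^\infty}dt=\infty$. If $U$ is smooth with $U'<0$ on all of $[0,1]$, one may take $\rhoM=1$.
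\end{theorem}

\subsection{Dynamics along characteristic paths}
Let $K_\infty=\lim_{y\to\infty}K(y)$, and let $\mu=-dK$. This is a nonnegative measure on $(0,\infty)$ of mass $1-K_\infty$. For a function $\Phi(t,x)$ we write
\[
\Phi_y=\Phi(t,x+y),\qquad\langle\Phi\rangle=\int_{(0,\infty)}\Phi_y\,d\mu(y).
\]
The subscripts $y$ and $y'$ always denote shifts, never derivatives. Set
\[
n=\int_x^\infty\rho(t,x')\,dx',\quad q=\langle\rho\rangle,\quad u=U(\rho)e^{-\rhob},\quad F=\rho u,\quad\lambda=f'(\rho)e^{-\rhob}.
\]
Then $\pa_tn=F$, $\pa_xn=-\rho$ and $\rhob=n-\langle n\rangle$. Consequently,
\begin{equation}\label{eq:rhob}
\pa_x\rhob=q-\rho,\qquad\pa_t\rhob=F-\langle F\rangle .
\end{equation}

\emph{Vehicle paths} move with speed $u$, and $n$ is constant along them. \emph{Characteristic paths} move with speed $\lambda\le u$. Both speeds are bounded and Lipschitz in $x$ on compact time intervals, so two paths of the same family never meet. We write
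\[
\dot\Phi=\pa_t\Phi+\lambda\,\pa_x\Phi,\qquad\LL\Phi=\dot\Phi+F\big(\Phi-\langle\Phi\rangle\big).
\]
The operator $\LL$ is the linearization of the equation for $n$. We also need
\[
w=1-u,\qquad W=e^{-\rhob}\big(U(\rho)\rhob-\rho\,U'(\rho)\big).
\]
Since $U'\le-c<0$ on $[0,\rhoM]$ and $0\le\rhob\le m$, both $w$ and $W$ are comparable to $\rho+\rhob$. The constants depend only on $U$, $\rhoM$ and $m$.

\begin{lemma}\label{lem:identities}
We have
\[
\LL\rho=\LL F=0,\qquad\dot n=\rho^2|U'(\rho)|e^{-\rhob},\qquad\LL n=\rho W,\qquad\LL(t\rho w)=\rho w .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rhob}, equation \eqref{eq:main} reads $\dot\rho=F(q-\rho)$. Next,
\[
\pa_tF=\lambda\pa_t\rho-F\pa_t\rhob=-\lambda\pa_xF-F(F-\langle F\rangle).
\]
Further, $\dot n=F-\lambda\rho$ and $\LL n=\dot n+F\rhob$. The last identity follows from $\rho w=\rho-F$.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comp}
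Let $\tau<T<T_*$. Let $\Omega$ be either $[\tau,T]\times\R$ or the part of this strip on and to the right of a characteristic path. Suppose that $\Phi$ is bounded and $C^1$ on $\Omega$, and that
\[
\dot\Phi\ge\gamma\Phi+\int_0^\infty\Phi_y\,d\nu_{t,x}(y).
\]
Here $\gamma$ is a bounded function and the $\nu_{t,x}$ are nonnegative measures of uniformly bounded mass. If $\Phi\ge0$ at time $\tau$, then $\Phi\ge0$ in $\Omega$. In particular, this holds if $\LL\Phi\ge\gamma\Phi$.
\end{lemma}
\begin{proof}
Let $\theta(t)$ be the supremum of the negative part of $\Phi$ in $\Omega$ up to time $t$. The set $\Omega$ is a union of characteristic paths and is stable under shifts to the right. Integrating along each path gives $\theta(t)\le C\int_\tau^t\theta$. Hence $\theta=0$ by Gr\"onwall's inequality.
\end{proof}

\subsection{A decay estimate}
The function $A$ is concave with $A(0)=0$. So $A(R)/R$ is nonincreasing and $K(R)\le A(R)/R$. For $t>0$ define $R=R(t)$ and $\omega=\omega(t)$ by
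\[
\frac{R^2}{A(R)}=t,\qquad\omega=\frac{A(R)}{R}=\frac Rt .
\]
Differentiating the first relation gives, for almost every $t$,
\begin{equation}\label{eq:Rdot}
\omega/2\le R'\le\omega .
\end{equation}

\begin{lemma}\label{lem:decay}
Suppose that $t\rho(\rho+\rhob)\le\Gamma$ for all $x$, at some time $t>0$. Then $\rho+\rhob\le C\omega$ at that time, with $C$ depending only on $\Gamma$, $m$ and $K$.
\end{lemma}
\begin{proof}
Fix $x$ and put $I(y)=\int_y^RK(y')\rho_{y'}\,dy'$. Since $K$ is nonincreasing, $\rhob_y\ge I(y)$ for $0\le y\le R$. Therefore
\[
\tfrac12I(0)^2=\int_0^RK(y)\rho_yI(y)\,dy\le\int_0^RK(y)\rho_y\rhob_y\,dy\le\frac{\Gamma A(R)}t=\Gamma\omega^2 .
\]
Thus $\rhob\le I(0)+mK(R)\le C\omega$. If $R\ge1$, then $\rho\le\sqrt{\Gamma/t}\le\omega\sqrt{\Gamma/A(1)}$. If $R\le1$, then $\rho\le1\le\omega/A(1)$.
\end{proof}

\section{Finite time blowup}\label{sec:blowup}

The following bound on the lifespan holds for every kernel. Its first step is an estimate of B\'enilan--Crandall type \cite{BC}.

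\begin{proposition}\label{prop:lifespan}
In the setting of Theorem \ref{thm:lwp}, if $\rho_0\not\equiv0$, then
\[
\int_0^{T_*}\frac{dt}{(1+R(t))^2}\le C,
\]
where $C$ depends only on $U$, $K$ and $\rho_0$.
\end{proposition}
\begin{proof}
For large $C$, Lemma \ref{lem:identities} gives $\LL(Cn-t\rho w)=\rho(CW-w)\ge0$. Hence $t\rho w\le Cn\le Cm$ by Lemma \ref{lem:comp}. Lemma \ref{lem:decay} then yields a constant $C_*$ with $W\le C_*\omega$ for $0<t<T_*$.

Next we bound the density from below on one characteristic path. Choose $x_0<x_1$ with $\rho_0>0$ on $[x_0,x_1]$. Let $n_*=n(0,x_1)$ and $L_0=m/\min_{[x_0,x_1]}\rho_0$. Let $X(t)$ be the characteristic path starting at $x_0$, and set
\[
\Phi=\Big(L_0+C_*\int_0^t\omega\Big)\rho-n+n_* .
\]
At $t=0$ we have $\Phi\ge0$ on $[x_0,x_1]$ because $L_0\rho_0\ge m$ there, and on $[x_1,\infty)$ because $n\le n_*$ there. Moreover,
\[
\LL\Phi=\rho\,(C_*\omega-W)+n_*K_\infty F\ge0 .
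\]
So $\Phi\ge0$ for $x\ge X(t)$. Since $n$ is nondecreasing along $X$, and $\int_0^t\omega\le2R(t)$ by \eqref{eq:Rdot}, we get
\[
\rho(t,X(t))\ge\frac{n(0,x_0)-n_*}{L_0+2C_*R(t)}\ge\frac{c}{1+R(t)} .
\]
Finally, $\dot n\ge c\rho^2$ and $0\le n\le m$. Hence $c\int_0^{T_*}\rho(t,X(t))^2\,dt\le m$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By \eqref{eq:Rdot}, $dt\ge R\,dR/A(R)$. If $T_*=\infty$, Proposition \ref{prop:lifespan} would therefore give $\II(K)<\infty$. So $T_*<\infty$, and Theorem \ref{thm:lwp} completes the proof.
\end{proof}

\section{Slope dynamics for convex kernels}\label{sec:thresholds}

From now on, $K\in C^2([0,\infty))$ is convex, $\rhoM<1$ and $\rho_0\in H^3$. Then $\rho$ is $C^2$. Write $k=-K'$. Integrals in $y$ are over $(0,\infty)$ unless limits are shown. We have
\begin{equation}\label{eq:kfacts}
\lim_{y\to\infty}yk(y)=0,\qquad\int yK''\,dy=1-K_\infty,\qquad\pa_xq=\int K''(\rho_y-\rho)\,dy .
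\end{equation}
Let $h=-\log U$ and $\alpha(\rho)=\rho^2h'(\rho)$. Then
\[
\lambda=u(1-\rho h'),\qquad\dot n=u\alpha,\qquad W=u(\rho h'+\rhob).
\]
Define
\[
d=\pa_x\rho,\qquad E=-\pa_xu=u(h'd+q-\rho),\qquad P=\int k\,\rho_y(u-u_y)\,dy .
\]
When $\rho>0$ we also use $p=d/\rho$ and $g=d/\rho^2$. The quantities $E$ and $g$ evolve under the same linear operator,
\[
\GG\Phi=\dot\Phi-u\big((2h'+\rho h'')d-\rho\big)\Phi-u\int K''(y)\rho_y\int_0^y\Phi_{y'}\,dy'\,dy .
\]
Note that $(2h'+\rho h'')d=\alpha'p$ and $E=u(\alpha g+q-\rho)$.

\begin{lemma}\label{lem:slopes}
We have
\begin{align}
\LL d&=\big(2\lambda(q-\rho)-f''(\rho)e^{-\rhob}d\big)d-F(q-\rho)^2,\label{eq:d}\\
\GG E&=-E(\rho h'E+P).\label{eq:E}
\end{align}
If $\rho>0$, then also
\begin{align}
\GG g&=\dot g-u(\alpha'p-\rho)g-\frac u\rho\,\pa_xq=-\frac{E^2}{\rho u},\label{eq:g}\\
\dot p&=u\big(\alpha'p^2+p(q-\rho)+\pa_xq-\rho p\big)-\frac{E^2}u .\label{eq:p}
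\end{align}
\end{lemma}
\begin{proof}
Differentiating $\LL\rho=0$ gives $\LL d=-d\,\pa_x\lambda+(q-\rho)\pa_xF$, which is \eqref{eq:d}.

By \eqref{eq:rhob}, $h'\dot\rho+\dot{\rhob}=uq-\langle F\rangle=P$. Hence $\dot u=-uP$, an identity that also appears in \cite[Section 3.1]{HT2}. We differentiate it in $x$, and obtain
\[
\dot E=-E\,\pa_x\lambda-EP+u\,\pa_xP,\qquad\pa_xP=\int K''\rho_y(u-u_y)\,dy-Eq .
\]
Now \eqref{eq:E} follows from $u-u_y=\int_0^yE_{y'}\,dy'$ and
\begin{equation}\label{eq:lambda}
-\pa_x\lambda-uq=u\big((2h'+\rho h'')d-\rho\big)-\rho h'E .
\end{equation}

Let $v=1/\rho$, so that $g=-\pa_xv$ and $\dot v=u(1-qv)$. Differentiation gives
\[
\dot g=-(\pa_x\lambda+uq)g-Ev(q-\rho)+uv\,\pa_xq .
\]
To obtain \eqref{eq:g}, use \eqref{eq:lambda} together with
\[
\rho h'g+v(q-\rho)=vE/u,\qquad v\,\pa_xq=\int K''\rho_y(v-v_y)\,dy .
\]
Finally, \eqref{eq:p} follows from \eqref{eq:g} and $p=\rho g$.
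\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Condition \eqref{eq:sub} says that $E\le0$ initially. By \eqref{eq:E} and \eqref{eq:kfacts}, Lemma \ref{lem:comp} applies to $-E$. So $E\le0$ on $[0,T_*)$, and $d\le\rho/h'(\rho)\le C$.

Since $f''\le0$, equation \eqref{eq:d} shows that $\Phi=d+Ce^{Ct}$ satisfies $\LL\Phi\ge2\lambda(q-\rho)\Phi$ for a large constant $C$ independent of time. Thus $d\ge-Ce^{Ct}$, and $T_*=\infty$ by Theorem \ref{thm:lwp}.

Suppose now that $K_\infty>0$. Let $\varphi_0=\sech(\eta x)$ and $\varphi_{i+1}=\langle\varphi_i\rangle/(1-K_\infty/2)$. Since $\mu$ has mass $1-K_\infty$, the series $\varphi=\sum_i\varphi_i$ converges in $L^1\cap H^3$. Its sum satisfies
\[
|\varphi'|\le\eta\varphi,\qquad\langle\varphi\rangle\le(1-K_\infty/2)\varphi .
\]
If $\eta\max_{[0,\rhoM]}h'\le K_\infty/2$, then $\rho_0=\rhoM\varphi/\max\varphi$ satisfies \eqref{eq:sub}.
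\end{proof}

\section{Global regularity for slowly decaying kernels}\label{sec:gwp}

In this section we assume \eqref{eq:Kreg} and $\II(K)<\infty$. In particular, $A(R)\to\infty$ as $R\to\infty$. The goal is the bound $p<\delta$ for a fixed $\delta$. We prove it by different arguments for three groups of vehicles: those far behind the platoon, those that are joining it, and those that joined it long ago.

\subsection{The subcritical initial data}\label{sec:data}
Let $a=h'(0)>0$ and $\delta=1/(6a)$. Fix $\eps\in(0,1/15]$ with
\begin{equation}\label{eq:eps}
\big(6\delta+5k(0)+1\big)\eps<\delta/2 .
\end{equation}
Next, fix any $m\in(0,1/4]$ so small that, whenever $0<\rho\le m$ and $0\le\rhob\le m$,
\begin{equation}\label{eq:small}
\begin{gathered}
u\ge\tfrac12,\qquad h\le2a\rho,\qquad(1-\eps)W\le w\le(1+\eps)W,\\
\alpha'\le3a\rho,\qquad\rho\alpha'\le3\alpha,\qquad\rho(\rho\alpha'-\alpha)>2\alpha^2 .
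\end{gathered}
\end{equation}
This is possible because $\alpha=a\rho^2+O(\rho^3)$, $\alpha'=2a\rho+O(\rho^2)$, and $w/W\to1$ as $(\rho,\rhob)\to0$.

The data depend on three more parameters: $\theta\in(0,1]$, $M\ge1$ and $R_0\ge1$. \emph{All constants $c,C,C_1,\dots$ below depend only on $U$, $K$ and $m$.} We choose $\theta$ and $M$ at the end of the proof. We always take $R_0$ sufficiently large in terms of everything else.

For $\xi\ge1$ define
\[
\psi(\xi)=\frac M{A(\xi)}+\int_1^\infty\sech\Big(\theta\log\frac\xi s\Big)\,d\nu(s),\qquad\nu=-d\big(A^{-\theta}\big).
\]
The measure $\nu$ is finite and $\II(K)<\infty$. Hence
\begin{equation}\label{eq:psi}
\psi\ge\frac MA,\qquad|\xi\psi'|\le\psi,\qquad\int_1^\infty\psi(\xi)\,\frac{d\xi}\xi<\infty,\qquad\lim_{\xi\to\infty}\psi(\xi)=0 .
\end{equation}
In particular, $\psi\le1$ on $[R_0,\infty)$. Call $\xi\ge R_0$ \emph{slow} if
\[
A\big(\xi A(\xi)\big)\le2A\big(\xi/A(\xi)\big).
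\]
If $\xi$ is not slow, the interval $[\xi/A(\xi),\xi A(\xi)]$ has $\nu$-measure at least $(1-2^{-\theta})A(\xi)^{-\theta}$. On this interval the integrand defining $\psi$ is at least $A(\xi)^{-\theta}$. Since $R_0$ is large, we conclude that
\begin{equation}\label{eq:fast}
\psi(\xi)\ge A(\xi)^{-3\theta}\qquad\text{if $\xi\ge R_0$ is not slow.}
\end{equation}

We call a positive function $\rho_0\in L^1\cap H^3(\R)$ of mass $m$ \emph{admissible} if, with $n_0=\int_x^\infty\rho_0$, the following conditions hold.
\begin{itemize}
\item[(i)] The ratio $\rho_0/n_0$ is nondecreasing on $\R$, and $n_0(0)\ge m/4$.
\item[(ii)] For $x\ge0$, we have $\rho_0'\le0$ and $\frac1{2R_0}\le\rho_0/n_0\le\frac1{R_0}$.
\item[(iii)] For $x\le0$ and $\xi=R_0-x$, we have $\rho_0\ge\psi(\xi)/\xi$ and $\rho_0'\le4\rho_0/\xi$.
\end{itemize}

\begin{lemma}\label{lem:data}
Admissible data exist.
\end{lemma}
\begin{proof}
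Let $\ell$ be smooth and convex, with $\ell(s)=1$ for $s\le0$ and $\ell(s)=s$ for $s\ge2$. Then $0\le\ell'\le1$, and $\max\{1,s\}\le\ell(s)\le1+s$ for $s\ge0$. For $\eta\in[m/5,m]$ put
\[
G(\xi)=\frac{\eta R_0}{\xi^2}+\frac{\psi(\xi)}\xi,\qquad\rho_0(x)=G\big(R_0\,\ell(-x/R_0)\big)\,e^{1-\ell(x/R_0)} .
\]
The function $\psi$ and its first three derivatives are bounded, so $\rho_0\in H^3$. By \eqref{eq:psi}, $-2G/\xi\le G'\le0$, which gives (iii).

The function $\rho_0$ is nondecreasing for $x\le0$. It is nonincreasing and log-concave for $x\ge0$. Therefore $\rho_0/n_0$ is nondecreasing. This ratio equals $1/R_0$ for $x\ge2R_0$. It equals $1/(R_0I)$ at $x=0$, where $I=\int_0^\infty e^{1-\ell}\in[1,2]$. This gives (ii).

As $R_0\to\infty$, the mass in $x>0$ lies between $\eta$ and $2\eta+o(1)$. By \eqref{eq:psi}, the mass in $x<0$ is at most $2\eta+o(1)$. By continuity, some $\eta$ gives total mass $m$, and then $n_0(0)\ge m/4$.
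\end{proof}

Fix admissible data. It is convenient to start the solution at the time $t_0=R_0^2/A(R_0)$, so that $R(t_0)=R_0$. For $t\ge t_0$ we have $1/R\le C\omega$ and $\omega/R=1/t\le1/R$. The solution is positive because $\dot\rho\ge-F\rho$. Set
\[
r=\rho/n,\qquad Y=n/\rho .
\]
Since $\LL(n-R_0\rho)\ge0$, we have $r\le1/R_0$. In particular $\rho\le m/R_0$, and \eqref{eq:small} applies.

To the vehicle that starts at $x_0$ we attach the \emph{label} $\xi=R_0+\max\{-x_0,0\}$. Each point $(t,x)$ carries the label of the vehicle through it. The label is a Lipschitz function of $n$. It is $C^1$ where $\xi>R_0$, and there
\begin{equation}\label{eq:label}
n\ge m/4,\qquad0<\frac{d\xi}{dn}\le\frac\xi{\psi(\xi)},\qquad Y(t_0)\le\frac\xi{\psi(\xi)} .
\end{equation}
Here and below, $Y(\tau)$ denotes the value of $Y$ at time $\tau$ on the vehicle under consideration. By \eqref{eq:d} and Lemma \ref{lem:comp}, $d\le0$ on and to the right of the characteristic path starting at $x=0$. In particular, $d>0$ implies $\xi>R_0$.

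Several proofs below consider the first time at which a strict inequality fails. We always do this on and to the right of an arbitrary fixed characteristic path. In each case the inequality is automatic far to the right, so a first point of failure exists by compactness.

\subsection{A lower bound on the slope}
We begin with a one-sided estimate in the spirit of Ole\u{\i}nik \cite{Ol}.

\begin{lemma}\label{lem:mono}
For $t_0\le t<T_*$, the function $r(t,\cdot)$ is nondecreasing. Equivalently, $g\ge-1/n$.
\end{lemma}
\begin{proof}
Fix $n_*>0$ and let $\bar n=(n-n_*)_+$. It suffices to show that $\bar nd+\rho^2>0$ on $\{n\ge n_*\}$, and then to let $n_*\to0$. The inequality holds initially, and it holds where $n=n_*$.

At a first point of failure, $g=-1/\bar n$. Also, $\rho/\bar n$ is nondecreasing to the right of this point as long as $n>n_*$. Put $\bar r=\rho/\bar n$, and define
\[
\zeta(y)=\rho_y-\bar r\,\bar n_y\ge0,\qquad\chi(y)=1_{\{n_y>n_*\}},\qquad\bar q=\int k\chi\rho_y\,dy\le q .
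\]
Since $\pa_y\bar n_y=-\chi\rho_y$, integration by parts gives
\begin{gather*}
\pa_xq=\int K''\zeta\,dy-\bar r\bar q,\\
q-\rho=\int k\zeta\,dy-\bar r\int K\chi\rho_y\,dy,\qquad
\bar q-\rho=\int k\chi\zeta\,dy-\bar r\int K\chi\rho_y\,dy .
\end{gather*}
We claim that
\begin{equation}\label{eq:claim}
\pa_xq+\bar r\rho\ge2(q-\rho)^2 .
\end{equation}
If $q\le\rho$, the left side is at least $\bar r(\rho-q)$, and $\bar r\ge\rho/m\ge2(\rho-q)$. Now let $q>\rho$. Using $\zeta\le\rho_y$ and $k^2\le KK''\le K''$, we find
\begin{gather*}
\bar r(\bar q-\rho)\le\int\bar r(k-\bar rK)\chi\zeta\,dy\le\int\frac{k^2}{4K}\zeta\,dy\le\frac14\int K''\zeta\,dy,\\
(q-\rho)^2\le\int\zeta\,dy\int k^2\zeta\,dy\le m\int K''\zeta\,dy .
\end{gather*}
Since $m\le1/4$, \eqref{eq:claim} follows in this case too.

By \eqref{eq:g} and $\dot n=u\alpha$, at the point of failure we have
\[
\frac\rho u\Big(\dot g-\frac{\dot n}{\bar n^2}\Big)=\frac{\rho(\rho\alpha'-\alpha)}{\bar n^2}+\pa_xq+\bar r\rho-\Big(q-\rho-\frac\alpha{\bar n}\Big)^2 .
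\]
This is positive by \eqref{eq:claim} and \eqref{eq:small}. But $g+1/\bar n$ was positive at earlier times on the same characteristic path, which is a contradiction.
\end{proof}

From now on we write
\[
\zeta(y)=\rho_y-rn_y=n_y(r_y-r)\ge0,\qquad S=\int k\zeta\,dy .
\]
Since $\int kn_y\,dy=n-\rhob$, we have $q-\rho=S-r\rhob$.

\begin{lemma}\label{lem:bounds}
The following estimates hold for $t_0\le t<T_*$.
\begin{itemize}
\item[(a)] Along each vehicle path, for $t_0\le\tau\le t$,
\[
(1-\eps)Y(t)-Y(\tau)\le tw\le(1+\eps)Y(t).
\]
\item[(b)] $\rhob+w+W\le C\omega$ and $\rho\le C/R$.
\item[(c)] $E\ge u\alpha g+uS-2/t$ and $E\ge-2/t$.
\item[(d)] There is $C_1$ such that $\widehat Y=Y-C_1R(t)$ satisfies $(\pa_t+u\pa_x)\widehat Y\le-\frac12YS$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Initially, $\rho\le m/R_0$ and $\rhob\le2mA(R_0)/R_0$. Also $w\le2a\rho+\rhob$. Hence
\[
t_0rw\le2m\big(1+a/A(R_0)\big)\le1 .
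\]
By \eqref{eq:small}, $\LL\big((1+\eps)n-t\rho w\big)\ge0$, and the upper bound follows from Lemma \ref{lem:comp}.

For the lower bound, fix the vehicle and regard $Y(\tau)$ as a constant. The function $\Phi=t\rho w+Y(\tau)\rho-(1-\eps)n$ satisfies $\LL\Phi\ge0$. By Lemma \ref{lem:mono}, $\Phi\ge0$ at time $\tau$ on and ahead of the vehicle. Apply Lemma \ref{lem:comp} with the characteristic path through the position of the vehicle at time $\tau$. The vehicle stays to the right of this path, so $\Phi\ge0$ on it.

(b) The first bound follows from (a) and Lemma \ref{lem:decay}. Lemma \ref{lem:mono} gives $n_y\le ne^{-ry}$. Since $A$ is concave and $n\le1$, it follows that
\[
\rhob=n-\int kn_y\,dy\ge\rho\int Ke^{-ry}\,dy\ge\frac\rho eA(n/\rho)\ge\frac{\rho n}eA(1/\rho).
\]
By (a), $t\rho\rhob\le Cn$. Hence $\rho^{-2}/A(1/\rho)\ge t/C$, and so $1/\rho\ge R(t/C)\ge R(t)/C$.

(c) We have $E=u(\alpha g+S-r\rhob)$. Since $\alpha g\ge-r\rho h'$, this gives $E\ge uS-rW$. By (a) and \eqref{eq:small}, $ur\rhob\le rW\le2/t$. Both bounds follow.

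(d) We have $(\pa_t+u\pa_x)Y=-YE\le W-uYS$. Now use (b) and \eqref{eq:Rdot}.
\end{proof}

\subsection{Vehicles far behind the platoon}

\begin{lemma}\label{lem:far}
There is $C_2\ge2$ such that $p\le8/\xi$ and $g\le C/\psi(\xi)$ wherever $\xi\ge C_2R(t)$.
\end{lemma}
\begin{proof}
Let $D=t-t_0-x-BR(t)$, where $B$ is a large constant. By Lemma \ref{lem:bounds}(b) and \eqref{eq:Rdot}, for large $B$ we have
\[
\dot D=1-\lambda-BR'\le-B\omega/4 .
\]
For the same reason, the vehicle starting at $x=0$ stays in $\{D\le0\}$. So $n\ge m/4$ on $\{D\ge0\}$. For $D>0$, Lemma \ref{lem:mono} now gives $rD\le\log(n/n(t,x+D))\le\log4$. Together with Lemma \ref{lem:bounds}(b), this yields
\begin{equation}\label{eq:rhoD}
\rho\le\frac C{\max\{R,D\}},\qquad\rho A(D)\le\frac{CA(D)}{\max\{R,D\}}\le C\omega .
\end{equation}
The constants $C$ in this proof do not depend on $B$ until $B$ is fixed.

We claim that $pD<4$ on $\{D\ge0\}$. This holds initially by (iii). At a first point of failure, $p=4/D$, and $\rho_y\le\rho(1-y/D)^{-4}$ for $0\le y<D$. So for $y\le D/2$,
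\[
\rho_y-\rho\le C\rho y/D,\qquad\rho_y-\rho-y\rho p\le C\rho y^2/D^2 .
\]
For larger $y$ we use $K(D/2)\le2A(D)/D$ and $k(D/2)\le16A(D)/D^2$. These give
\[
\int_{D/2}^\infty k\rho_y\,dy\le\min\Big\{\frac{CK(D/2)}R,\ mk(D/2)\Big\}\le\frac{C\omega}D .
\]
Also $\int_0^Dyk\,dy\le A(D)$ and $K''\le C_0k/y$. By \eqref{eq:kfacts} and \eqref{eq:rhoD}, we obtain
\[
q-\rho\le\frac{C\omega}D,\qquad\pa_xq-\rho p\le\int K''(\rho_y-\rho-y\rho p)\,dy\le\frac{C\omega}{D^2} .
\]
Since $\alpha'\le3a\rho\le C\omega$, equation \eqref{eq:p} gives $\dot p\le C\omega/D^2$. On the other hand, $4/D$ grows along the characteristic path at a rate of at least $B\omega/D^2$. Fixing $B$ large gives a contradiction and proves the claim.

Let $C_2=2(B+1)$. Since $u\le1$, a vehicle with $\xi\ge C_2R$ has $D\ge\xi-R_0-BR\ge\xi/2$. Hence $p\le8/\xi$. Finally, $g=pY/n$, and $Y\le\xi/\psi(\xi)+C_1R\le C\xi/\psi(\xi)$ by \eqref{eq:label} and Lemma \ref{lem:bounds}(d).
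\end{proof}

\subsection{Vehicles joining the platoon}
The next inequality is the main estimate. It bounds the slope $g$ by the rate of compression $E$.

\begin{lemma}\label{lem:barrier}
There are constants $N\ge1$ and $c_1>0$ such that
\[
jg<E+\frac4t,\qquad\text{where}\quad j=\frac{c_1\psi(\xi)}t\Big(\frac\xi{\xi+R(t)}\Big)^N .
\]
\end{lemma}
\begin{proof}
Regard $j$ as a function of $(t,n)$. Given $N$, take $c_1\le1/(N+1)$. By \eqref{eq:psi} and \eqref{eq:label}, $|\pa_nj|\le1/t$. Also $\pa_nj=0$ where $n<m/4$.

Let $\Phi=E+4/t-jg$. By Lemma \ref{lem:bounds}(c), $\Phi>0$ wherever $jg<2/t$. For $c_1$ small, this covers the initial time by (iii), the set $\{g\le0\}$, and the set $\{\xi\ge C_2R\}$ by Lemma \ref{lem:far}.

Consider a first point where $\Phi=0$. There $g>0$ and $R_0<\xi<C_2R$. Moreover, $\dot\Phi\le0$ at this point and $\Phi\ge0$ to its right. Hence $\GG\Phi\le0$.

Put $Q=jg=E+4/t$ at this point. Lemma \ref{lem:bounds}(c) gives
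\begin{equation}\label{eq:Q}
Q\ge u\alpha g+uS+\frac2t,\qquad|E|\le Q,\qquad j\ge u\alpha .
\end{equation}
By \eqref{eq:E} and \eqref{eq:g},
\begin{equation}\label{eq:GPhi}
\begin{split}
\GG\Phi={}&-g\dot j+\Big(\frac j{\rho u}-\rho h'\Big)E^2-EP-\frac4{t^2}\\
&-\frac{4u}t\Big(\alpha'p+\int yK''\rho_y\,dy-\rho\Big)+uJ,
\end{split}
\end{equation}
where
\[
J=\int K''(y)\rho_y\int_0^y(j_{y'}-j)g_{y'}\,dy'\,dy .
\]
We estimate the terms in turn, with constants independent of $N$ and $c_1$.

Since $\xi<C_2R$ and $R'\ge R/(2t)$, we have $-\pa_tj\ge Nj/(2(C_2+1)t)$. Also $\dot j=\pa_tj+u\alpha\,\pa_nj$. Thus
\[
-g\dot j\ge\Big(\frac N{2(C_2+1)}-1\Big)\frac Qt .
\]
The coefficient of $E^2$ is nonnegative because $j\ge u\alpha$. By Lemma \ref{lem:bounds}(b), $|P|\le C\omega/R=C/t$. Next, $\alpha'p\le3\alpha g$. Using \eqref{eq:kfacts}, \eqref{eq:Kreg} and $\rho_y-\rho\le\zeta(y)$, we get
\[
\int yK''\rho_y\,dy-\rho\le\int yK''\zeta\,dy\le C_0S .
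\]
By \eqref{eq:Q}, the sum of the third, fourth and fifth terms in \eqref{eq:GPhi} is therefore at least $-CQ/t$.

It remains to bound $J$. Write $g_{y'}=\pa_{y'}(1/\rho_y-1/\rho_{y'})$ and integrate by parts:
\[
\rho_y\int_0^y(j_{y'}-j)g_{y'}\,dy'=\int_0^y(\pa_nj)_{y'}\,(\rho_{y'}-\rho_y)\,dy' .
\]
Only points with $n_{y'}\ge m/4$ contribute. For these, Lemma \ref{lem:mono} and Lemma \ref{lem:bounds}(b) give
\[
\rho_y-\rho_{y'}\le\zeta(y),\qquad\rho_{y'}-\rho_y\le r_{y'}(n_{y'}-n_y)\le\frac CR(n-n_y).
\]
Since $yK''\le C_0k$ and $\int k(n-n_y)\,dy\le\rhob$, we conclude that
\[
|J|\le\frac Ct\Big(S+\frac\rhob R\Big)\le\frac Ct\Big(S+\frac1t\Big)\le\frac{CQ}t .
\]
Altogether,
\[
\GG\Phi\ge\Big(\frac N{2(C_2+1)}-C\Big)\frac Qt .
\]
This is positive for large $N$, a contradiction.
\end{proof}

\subsection{Vehicles inside the platoon}
The weight $j$ decays quickly once $R(t)$ exceeds $\xi$, so Lemma \ref{lem:barrier} is useful only for a limited time. We now show that each vehicle is well inside the platoon by the end of that time.

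\begin{lemma}\label{lem:entry}
There is $C_3\ge1$ with the following property. Put $\Lambda(\xi)=C_3$ if $\xi$ is slow, and $\Lambda(\xi)=C_3/\psi(\xi)$ otherwise. If $\xi>R_0$ and $R(t)\ge\Lambda(\xi)\xi$, then the vehicle with label $\xi$ satisfies $tw\ge(1-2\eps)Y$ at time $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bounds}(a), it suffices to find $\tau\le t$ with $Y(\tau)\le\eps Y(t)$. Note that $Y(t)\ge cR(t)$ by Lemma \ref{lem:bounds}(b). If $\xi$ is not slow, we take $\tau=t_0$ and use \eqref{eq:label}.

Let $\xi$ be slow. Put $R_1=B\xi$, where $B\ge2$ is a large constant, and define $t_1$ by $R(t_1)=R_1$. We will show that $Y(t_1)\le C\xi$ if $t_1<T_*$. The lemma then follows with $\tau=t_1$ and $C_3\ge B$ large.

Let $x_1(t)$ be the position of the vehicle with label $2\xi$. For $L\in\{R_1,2R_1\}$ define
\[
Z_L(t)=\int_{x_1(t)}^\infty(\widehat Y-L)_+\,\frac{dx}Y .
\]
The measure $dx/Y=|dn|/n$ is transported by the vehicles. Vehicles that start in $x\ge0$ never contribute, because they satisfy $\widehat Y\le2R_0\le R_1$. Since $\widehat Y\le Y$, the number $Z_L$ is at most the length of the interval $\{x\ge x_1:\widehat Y>L\}$. In particular, $Z_L(t_0)\le2\xi$. By Lemma \ref{lem:bounds}(d), each $Z_L$ is nonincreasing, and
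\begin{equation}\label{eq:dissipation}
\int_{t_0}^{t_1}\int_{\{x\ge x_1,\ \widehat Y>R_1\}}S\,dx\,dt\le2Z_{R_1}(t_0)\le4\xi .
\end{equation}

Set $y_*=\xi/A(\xi)$, and suppose that $Z_{2R_1}(t_1)\ge y_*$. Let $t\in[t_1/2,t_1]$. Then $R(t)\ge R_1/2$, so $t\ge t_0$. We have $\widehat Y>2R_1$ on $[x_1,x_1+y_*)$. The inner domain in \eqref{eq:dissipation} is an interval $[x_1,x_2)$ on which $n\ge m/4$. For $x$ in this interval and $y\le\xi$, we have $n_y\ge m/4-C\xi/R_1\ge m/8$ if $B$ is large. Therefore
\[
\int_{x_1}^{x_2}S\,dx\ge\frac m8\int_0^\xi k(y)\int_0^y\big(r(x_2+y')-r(x_1+y')\big)\,dy'\,dy .
\]
The inner integrand is nonnegative. For $y'<y_*$ it is at least
\[
\frac1{R_1+C_1R(t)}-\frac1{2R_1+C_1R(t)}\ge\frac c{R_1} .
\]
Hence
\[
\int_{x_1}^{x_2}S\,dx\ge\frac c{R_1}\int_0^\xi k(y)\min\{y,y_*\}\,dy=\frac c{R_1}\big(A(y_*)-y_*K(\xi)\big).
\]
Here $y_*K(\xi)\le1$. Since $R_0$ is large, $A(\xi)\ge\max\{B,4\}$. As $\xi$ is slow, it follows that $A(y_*)\ge A(R_1)/2\ge2$. So the last expression is at least $cA(R_1)/R_1$. Now \eqref{eq:dissipation} gives
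\[
4\xi\ge c\,t_1A(R_1)/R_1=cB\xi,
\]
with $c$ independent of $B$. This is false once $B$ is fixed large enough.

Thus $Z_{2R_1}(t_1)<y_*$. By (iii) and \eqref{eq:psi}, the vehicles with labels in $[\xi,2\xi]$ have total mass at least $1/(4A(\xi))$. On them, $\widehat Y$ is at least as large as on the vehicle $\xi$. Since $n\le1$, the vehicle $\xi$ satisfies
\[
\widehat Y(t_1)-2R_1\le4A(\xi)y_*=4\xi .
\]
Hence $Y(t_1)\le C\xi$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Let $N$ be the constant in Lemma \ref{lem:barrier}, and set $\theta=1/(4N+4)$. We show that $p<\delta$ on $[t_0,T_*)\times\R$ if $M$, and then $R_0$, are large enough.

Initially, $p\le4/R_0<\delta$. Consider a first point where $p=\delta$. Its label satisfies $\xi>R_0$. There are three cases.

\emph{Case 1: $\xi\ge C_2R$.} Lemma \ref{lem:far} gives $p\le8/R_0<\delta$, a contradiction.

\emph{Case 2: $R/\Lambda(\xi)<\xi<C_2R$.} Multiply the inequality of Lemma \ref{lem:barrier} by $\rho$, and use $\rho,q\le C/R$. This gives
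\[
j\delta\le u\big(\alpha\delta+\rho(q-\rho)\big)+\frac{4\rho}t\le\frac C{R^2} .
\]
On the other hand, $R^2/t=A(R)\ge A(\xi)/C_2$, and so
\[
jR^2\ge c\,\psi(\xi)A(\xi)\Lambda(\xi)^{-N} .
\]
If $\xi$ is slow, the right side is at least $cM$ by \eqref{eq:psi}. If not, \eqref{eq:fast} shows that it is at least
\[
c\,\psi(\xi)^{N+1}A(\xi)\ge cA(\xi)^{1/4}\ge cM,
\]
since $R_0$ is large. In both cases $M\le C$. We fix $M$ so large that this is impossible.

\emph{Case 3: $\xi\le R/\Lambda(\xi)$.} By Lemma \ref{lem:entry}, $tw\ge(1-2\eps)Y$. Let $y_1=\eps Y/2$. Since $\pa_xw=E\ge-2/t$, we have $tw_y\ge(1-3\eps)Y$ for $0\le y\le y_1$. The upper bound in Lemma \ref{lem:bounds}(a) then gives
\[
\rho_y=\frac{n_y}{Y_y}\le\frac{1+\eps}{1-3\eps}\,\rho\le(1+5\eps)\rho,\qquad0\le y\le y_1 .
\]
Moreover, $y_1\ge\eps R_0/2$ is large. By \eqref{eq:Kreg} and \eqref{eq:kfacts},
\[
\int_{y_1}^\infty(k+K'')\rho_y\,dy\le2k(y_1)n=\frac4\eps\,y_1k(y_1)\,\rho\le\eps\rho .
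\]
Hence $q-\rho\le6\eps\rho$ and $\pa_xq\le(5k(0)+1)\eps\rho$. Insert these bounds in \eqref{eq:p}, and use $3a\delta^2=\delta/2$ and \eqref{eq:eps}. We obtain
\[
\dot p\le u\rho\big(3a\delta^2+6\eps\delta+(5k(0)+1)\eps-\delta\big)<0 .
\]
This is impossible at a first point where $p=\delta$.

Thus $p<\delta$. Lemma \ref{lem:mono} gives $p\ge-r\ge-1/R_0$. So $|\pa_x\rho|\le C\rho$ on $[t_0,T_*)\times\R$, and Theorem \ref{thm:lwp} yields $T_*=\infty$. This holds for all admissible data, and such data exist by Lemma \ref{lem:data}. \qed

\end{document}
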